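\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\disc}{\mathrm{disc}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A short proof of discrepancy rounding with hard constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cherniavskii, Kupavskii, Moiseev and Shekhovtsov recently showed that a
fractional point can be rounded so that disjoint cardinality constraints hold
exactly, a linear cost does not grow, and all other constraints move by little
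more than the discrepancy of a column-difference matrix. We give a short proof
of this theorem, including its running time and its bound on the number of
oracle calls.

The proof is an induction on the number of oracle calls, and its only tool is
Gaussian elimination. It needs neither a dyadic approximation of the input nor
linear programming. The same induction handles totally unimodular hard
constraints.
\end{abstract}

\section{Introduction}

The discrepancy of a matrix \(A\in\mathbb R^{m\times n}\) is
\[
    \disc(A):=\min_{\chi\in\{-1,1\}^n}\|A\chi\|_\infty .
\]
A coloring \(\chi\) tells us how to round a vector of halves: raise the
coordinates of one color and lower the others. Lov\'asz, Spencer and
Vesztergombi~\cite{LSV} observed that repeating this operation rounds an
arbitrary fractional vector.

In optimization one usually needs more. The rounded vector must satisfy some
equations \(Hy=Hx\) exactly, and it should cost no more than the fractional
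one. Cherniavskii, Kupavskii, Moiseev and Shekhovtsov~\cite{CKMS} achieved both
when \(H\) is a \emph{partition matrix}, that is, a \(0\)-\(1\) matrix with
exactly one \(1\) in each column. They applied their result to unsplittable
flows, hypergraph decompositions and multicast scheduling.

To state it, let \(\mathcal Q(A)\) consist of all matrices
\[
    [\,A_{\ast i_1}-A_{\ast j_1},\ \ldots,\ A_{\ast i_p}-A_{\ast j_p}\,],
    \qquad p\le m,
\]
in which the \(2p\) indices are distinct. A \emph{\(\beta\)-oracle} for a family
of matrices takes a member \(Q\) of the family and returns a \(\pm1\) vector
\(\chi\) with \(\|Q\chi\|_\infty\le\beta\). Throughout, \(\|A\|_\infty\) is the
largest absolute value of an entry of \(A\).

\begin{theorem}[{\cite[Theorem~2]{CKMS}}]\label{th:source}
Let \(A\in\mathbb R^{m\times n}\), \(c\in\mathbb R^n\) and \(\beta\ge0\), and let
\(H\) be a \(k\times n\) partition matrix. Given a \(\beta\)-oracle for
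\(\mathcal Q(A)\) and a point \(x\in[0,1]^n\) with \(Hx\in\mathbb Z^k\), one can
compute \(y\in\{0,1\}^n\) satisfying
\[
    Hy=Hx,
    \qquad
    \la c,y-x\ra\le0,
    \qquad
    \|A(x-y)\|_\infty\le\beta+\frac2n\|A\|_\infty,
\]
with at most \(\lceil2\log_2n\rceil\) oracle calls and polynomial additional time.
\end{theorem}

The proofs in~\cite{CKMS} move \(x\) to a nearby point with short binary
expansions and then remove the bits one level at a time. The first move must
respect the hard constraints and the cost, so it is a constrained rounding
problem of its own, with a separate construction and error analysis.

In this paper we dispense with that stage. We write \(x=(a+u)/2\), where \(a\)
is the nearest \(0\)-\(1\) vector, and round \(u\) recursively. Passing back from
\(u\) to \(x\) halves the error made on \(u\) and adds at most \(\beta/2\). The
recursion can therefore stop at \emph{any} feasible rounding that does not
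raise the cost, however inaccurate it is. Such a rounding comes from the
elimination step that is needed anyway to ensure \(p\le m\).

\subsection{Notation}

We write \([n]=\{1,\ldots,n\}\) and assume \(m,n\ge1\). The \(j\)-th column of
\(A\) is \(A_{\ast j}\), and \(e_j\) is the \(j\)-th standard basis vector. A
coordinate of a point of \([0,1]^n\) is \emph{fractional} if it is neither \(0\)
nor \(1\). The supports of the nonzero rows of a partition matrix are its
\emph{blocks}; they partition \([n]\). For real inputs, running time counts
arithmetic operations and comparisons. For rational inputs it counts bit
operations.

\subsection{Our results}

\begin{itemize}
    \item \textbf{A short proof of the rounding theorem.}
    We show that \(t\) oracle calls give error at most
    \(\beta+2^{-t}n\|A\|_\infty\) (Theorem~\ref{th:main}). This contains
    Theorem~\ref{th:source}. The proof uses no outside result.

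    \item \textbf{Bounds without the additive term.}
    The same algorithm has error at most \((1+2^{-t}m)\beta\), which involves
    neither \(n\) nor \(\|A\|_\infty\). For rational inputs, polynomially many
    calls give error at most \(\beta\) (Corollary~\ref{cor:relative}).

    \item \textbf{Totally unimodular hard constraints.}
    Two local changes to the proof recover the extension in
    \cite[Appendix~B]{CKMS} (Theorem~\ref{th:TU}).
\end{itemize}

\subsection{Related discrepancy work}

The halving mechanism is due to Lov\'asz, Spencer and Vesztergombi~\cite{LSV}.
The substitution \(x\mapsto2x-a\) that we use comes from the geometric proof of
their theorem in Matou\v sek's book~\cite[Theorem~4.6]{Mat}. That proof has no
hard constraints or costs. It inducts on the denominator of a dyadic point and
reaches other points by a limit.

Doerr~\cite{Doerr05,Doerr06} studied rounding under cardinality constraints and
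reduced vectors with finite binary expansions to the half-integral case, where
fractional coordinates are paired within blocks. He later treated rational
vectors~\cite{Doerr07}. Bitwise rounding with such pairs also appears in
colorful vector balancing~\cite{BDGL,AB} and in recent work of Akbas and
Sra~\cite{AS}. Choosing the cheaper of two opposite colorings is likewise
known; see \cite[Chapter~1]{BN} and \cite{RRW,CKMS}. Lemma~\ref{lem:elim} below
is the classical method of linear dependencies~\cite{BF,BG}, and we use it to
bound \(p\) as in \cite[Appendix~B]{CKMS}.

The closest proofs that preserve the cost all construct a dyadic point first.
The main proof in~\cite{CKMS} truncates the coordinates, restores the block
sums by a greedy transfer of mass, and estimates both changes. The proof in
\cite[Appendix~B]{CKMS} is shorter and has \(1/n\) in place of \(2/n\); it solves
a second linear program and appeals to the integrality of totally unimodular
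polytopes. For a related assignment problem, Rohwedder, Rouhani and
Wennmann~\cite{RRW} use a min-cost circulation. Costs can also be added by the
general reduction of Swamy, Traub, Vargas Koch and Zenklusen~\cite{STVZ}, but
this doubles the error bound.

Our contribution is to induct on the number of oracle calls, over all real
points at once, and to let the elimination lemma serve as the base case.
Unwinding the recursion still gives a bitwise procedure in the manner
of~\cite{LSV}. The saving is that the dyadic point never has to be constructed
or analyzed, and no levels or bits have to be tracked.

\subsection{Structure of the paper}

Section~\ref{sec:hard} contains the whole proof of Theorem~\ref{th:source}, and
Section~\ref{sec:conclusions} poses two questions. The appendices prove the two
supplementary results, which the main proof does not use.

\section{Discrepancy with hard constraints}\label{sec:hard}

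We prove the following statement. For \(t=\lceil2\log_2n\rceil\) we have
\(2^{-t}n\le1/n\), so it implies Theorem~\ref{th:source}.

\begin{theorem}\label{th:main}
Under the hypotheses of Theorem~\ref{th:source}, for every integer \(t\ge0\) one
can compute \(y\in\{0,1\}^n\) satisfying
\[
    Hy=Hx,
    \qquad
    \la c,y-x\ra\le0,
    \qquad
    \|A(x-y)\|_\infty\le\beta+2^{-t}n\|A\|_\infty,
\]
with at most \(t\) oracle calls and additional time polynomial in \(t\) and the
input size.
\end{theorem}

The proof applies one standard fact twice.

\begin{lemma}\label{lem:elim}
Given a matrix \(B\) with \(n\) columns, \(c\in\mathbb R^n\) and \(x\in[0,1]^n\),
one can find in polynomial time \(x'\in[0,1]^n\) such that \(Bx'=Bx\),
\(\la c,x'-x\ra\le0\), and the columns of \(B\) at the fractional coordinates of
\(x'\) are linearly independent.
\end{lemma}

\begin{proof}
While these columns are dependent, take \(d\ne0\) supported on the fractional
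coordinates with \(Bd=0\), and choose its sign so that \(\la c,d\ra\le0\). Move
along \(d\) until one more coordinate reaches \(0\) or \(1\). There are at most
\(n\) moves.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Apply Lemma~\ref{lem:elim} with \(B=\binom AH\), then fix the integral
coordinates and delete their columns. If none remain, we are done. Otherwise
\(Hx\) is still integral, and \(\mathcal Q(A)\), \(n\) and \(\|A\|_\infty\) have not
grown. So we may assume that
\begin{equation}\label{eq:inj}
    A\text{ is injective on }\ker H.
\end{equation}
For such \(A\) and \(H\) we induct on \(t\), treating all \(x\in[0,1]^n\) with
\(Hx\in\mathbb Z^k\) at once.

For \(t=0\), let \(y\) be given by Lemma~\ref{lem:elim} with \(B=H\). Columns of
\(H\) in the same block are equal, so a block contains at most one fractional
coordinate of \(y\). Its sum is an integer, so it contains none. Also,
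\(\|A(x-y)\|_\infty\le n\|A\|_\infty\).

For \(t\ge1\), let \(a\in\{0,1\}^n\) be nearest to \(x\) and put \(u:=2x-a\). Then
\(u\in[0,1]^n\) and \(Hu\in\mathbb Z^k\). Let \(b\in\{0,1\}^n\) be the rounding of
\(u\) obtained with at most \(t-1\) calls. The point \(z:=(a+b)/2\) lies in
\(\{0,\frac12,1\}^n\), and \(Hz=H(a+u)/2=Hx\) is integral. Hence \(z\) has an even
number of halves in each block. Pair them within blocks, and let
\(g^1,\ldots,g^p\) be the vectors \(e_i-e_j\) of the pairs \(\{i,j\}\).

These vectors are independent and lie in \(\ker H\), so \(p\le m\)
by~\eqref{eq:inj}. Thus \([Ag^1,\ldots,Ag^p]\in\mathcal Q(A)\), and one oracle
call gives a signed sum \(d=\sum_s\chi_sg^s\) with \(\|Ad\|_\infty\le\beta\) (if
\(p=0\), take \(d=0\)). Choose the sign of \(d\) so that \(\la c,d\ra\le0\). Then
\(y:=z+d/2\) lies in \(\{0,1\}^n\), and
\begin{equation}\label{eq:avg}
    y-x=\tfrac12(b-u)+\tfrac12d .
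\end{equation}
Both \(b-u\) and \(d\) lie in \(\ker H\) and have nonpositive cost, so the same
holds for \(y-x\). Finally,
\[
    \|A(y-x)\|_\infty
    \le\tfrac12\bigl(\beta+2^{-(t-1)}n\|A\|_\infty\bigr)+\tfrac12\beta
    =\beta+2^{-t}n\|A\|_\infty .
\]
The algorithm runs Lemma~\ref{lem:elim} twice and the inductive step \(t\) times.
\end{proof}

For rational inputs all numbers have polynomial length. Indeed, Gaussian
elimination on a submatrix of \(B\) gives each direction in
Lemma~\ref{lem:elim} as an integer vector of polynomial length. A move
multiplies the common denominator of the current point by one entry of this
vector, and passing from \(x\) to \(2x-a\) does not increase that denominator.

Note that \(Hu\) may differ from \(Hx\). For a single block with
\(x=(\frac13,\frac13,\frac13)\), we get \(a=0\) and
\(u=(\frac23,\frac23,\frac23)\). This is why the induction ranges over all
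integral right-hand sides.

A more careful estimate in the base case gives the following bounds, proved in
Appendix~\ref{app:relative}.

\begin{corollary}\label{cor:relative}
The vector \(y\) constructed in Theorem~\ref{th:main} satisfies
\[
    \|A(x-y)\|_\infty\le(1+2^{-t}m)\beta .
\]
Moreover, there is \(y\in\{0,1\}^n\) with \(Hy=Hx\), \(\la c,y-x\ra\le0\) and
\(\|A(x-y)\|_\infty\le\beta\). If \(A,c,x,\beta\) are rational, it can be found in
polynomial time with polynomially many oracle calls.
\end{corollary}

\section{Conclusions and future directions}\label{sec:conclusions}

The proof leaves two questions about the use of the oracle.

\begin{itemize}
    \item \textbf{Error at most \(\beta\).}
    The number of calls used to reach error \(\beta\) in
    Corollary~\ref{cor:relative} depends on the bit length of the input. Can a
    polynomial-time algorithm reach this error with a number of calls that
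    depends only on \(m\)?

    \item \textbf{Constantly many calls.}
    By Corollary~\ref{cor:relative}, \(\lceil\log_2m\rceil\) calls give error at
    most \(2\beta\). Can a polynomial-time algorithm achieve error \(O(\beta)\)
    with \(O(1)\) calls?
\end{itemize}

\appendix

\section{Proof of Corollary~\ref{cor:relative}}\label{app:relative}

\begin{proof}
By~\eqref{eq:avg}, the first claim follows by induction once we show that the
error for \(t=0\) is at most \(m\beta\). Consider a block of size \(s\). The vector
\(y-x\) sums to zero on it, so its restriction to the block is a nonnegative
combination of vectors \(e_i-e_j\), with \(i\ne j\) in the block. The total weight
can be taken to be \(\sum_j\max\{y_j-x_j,0\}\), where \(j\) runs over the block.

This weight is at most \(s-1\). Indeed, either \(y\) has at most \(s-1\) ones in
the block, or \(x\) and \(y\) both equal \(1\) throughout it. The sum of \(s-1\)
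over all blocks is \(\dim\ker H\), which is at most \(m\) by~\eqref{eq:inj}. Each
\(A(e_i-e_j)\) is a one-column member of \(\mathcal Q(A)\), so its norm is at most
\(\beta\). Hence \(\|A(y-x)\|_\infty\le m\beta\).

For the second claim, let \(t\to\infty\) and use that \(\{0,1\}^n\) is finite. For
rational inputs, let \(q\) be the least common denominator of \(\beta\) and the
entries of \(A\) and \(Ax\). Take the least \(t\) with \(2^{-t}n\|A\|_\infty<1/q\),
which is polynomial in the input size. Then \(\|A(x-y)\|_\infty\) and \(\beta\) are
multiples of \(1/q\), and the first is less than \(\beta+1/q\). So it is at most
\(\beta\).
\end{proof}

\section{Rounding with totally unimodular hard constraints}\label{app:TU}

Let \(H\) be a \(k\times n\) totally unimodular matrix, so that all its minors lie
in \(\{-1,0,1\}\). A nonzero vector of \(\ker H\) with minimal support can be
scaled, by Cramer's rule, to have entries in \(\{-1,0,1\}\). We then call it a
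\emph{circuit}. Following~\cite{CKMS}, let \(\mathcal Q_H(A)\) be the family of
matrices \([Ag^1,\ldots,Ag^p]\), where \(p\le m\) and \(g^1,\ldots,g^p\) are
circuits with disjoint supports. For \(t=\lceil2\log_2n\rceil\), the next
statement gives the theorem of \cite[Appendix~B]{CKMS}.

\begin{theorem}\label{th:TU}
Theorem~\ref{th:main} holds for every totally unimodular \(H\), given a
\(\beta\)-oracle for \(\mathcal Q_H(A)\) in place of \(\mathcal Q(A)\).
\end{theorem}

\begin{proof}
Suppose that \(z\in[0,1]^n\) has \(Hz\in\mathbb Z^k\) and that its set \(F\) of
fractional coordinates is nonempty. We claim that the columns of \(H\) indexed by
\(F\) are dependent. Otherwise \(z_F\) would solve a square integer system of
determinant \(\pm1\), and so would be integral.

Now follow the proof of Theorem~\ref{th:main}. Deleting columns preserves total
unimodularity and creates no new circuits, so we may again
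assume~\eqref{eq:inj}. For \(t=0\), the claim shows that the output of
Lemma~\ref{lem:elim} with \(B=H\) is integral.

For \(t\ge1\), only the choice of \(g^1,\ldots,g^p\) changes. If \(z=(a+b)/2\) is
not integral, the claim and Gaussian elimination give a circuit \(g\) supported
on its halves. The point \(z+g/2\) lies in \(\{0,\frac12,1\}^n\) and has the same
image under \(H\). Its halves are those of \(z\) outside the support of \(g\).
Repeating this gives circuits \(g^1,\ldots,g^p\) whose supports partition the
halves of the original \(z\). They are independent vectors in \(\ker H\), and the
rest of the proof applies unchanged.
\end{proof}

\end{document}
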